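\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[An elementary proof of localized regularity]{An elementary proof of localized regularity for planar maps of finite distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short real-variable proof of the theorem of Hirviniemi, Prause and Saksman on the borderline regularity of planar maps of exponentially integrable distortion. The proof is self-contained and uses no quasiconformal theory. It also lowers the logarithmic exponent in the theorem from $4+\varepsilon$ to the optimal $1+\varepsilon$, as these authors conjectured.
\end{abstract}

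\maketitle

\section{Introduction}\label{se:intro}

Throughout, $\Omega$ is a domain in $\C$, and a \emph{mapping of finite distortion} is a map $f:\Omega\to\C$ with three properties:

\smallskip

(i) $f$ is a homeomorphism onto its image;

\smallskip

(ii) $f\in W^{1,1}_{loc}(\Omega)$;

\smallskip

(iii) $|Df|^2=K_fJ_f$ a.e.\ for a measurable function $K_f:\Omega\to[1,\infty)$.

\smallskip

\noindent Here $|Df|=|\partial f|+|\dbar f|$ is the operator norm and $J_f=|\partial f|^2-|\dbar f|^2$ is the Jacobian. We take $K_f=1$ where $Df=0$. The Jacobian of a planar $W^{1,1}_{loc}$-homeomorphism is locally integrable \cite[Section 3.3]{AIM}. This fact and continuity are all that we use of (i).

The distortion is called exponentially integrable if
\begin{equation}\label{eq:exp}
e^{pK_f}\in L^1_{loc}(\Omega)
\end{equation}
for some $p>0$. The study of such maps began with David \cite{Da}. Astala, Gill, Rohde and Saksman \cite{AGRS} proved that \eqref{eq:exp} implies $|Df|^2\log^\beta(e+|Df|)\in L^1_{loc}$ for $\beta<p-1$, but not for $\beta=p-1$. In particular $p=1$ is the borderline for $W^{1,2}_{loc}$-regularity. The main theorem of Hirviniemi, Prause and Saksman \cite[Theorem 1]{HPS} shows that at this borderline a weight depending only on the distortion restores square integrability:
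\begin{equation}\label{eq:HPS}
\frac{|Df|^2}{\log^{4+\varepsilon}(e+K_f)}\in L^1_{loc}(\Omega)\qquad\textrm{for every}\quad\varepsilon>0.
\end{equation}
Their proof passes to a principal solution by Stoilow factorization and interpolates along an analytic family of Beltrami equations. One endpoint of the interpolation needs a quantitative version of \cite{AGRS}. That in turn rests on Astala's area distortion theorem, decay estimates for a Neumann series, a further factorization and a rearrangement inequality.

The purpose of this note is to prove \eqref{eq:HPS} without any of these tools. The simpler argument gives a stronger statement.

\begin{theorem}\label{thm:main}
Let $f:\Omega\to\C$ be a mapping of finite distortion for which \eqref{eq:exp} holds with $p=1$, and let $A\subset\Omega$ be compact. Then
\[
\int_A\frac{|Df|^2}{\log^{1+\varepsilon}(e+K_f)}<\infty\qquad\textrm{for every}\quad\varepsilon>0.
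\]
\end{theorem}

The method also covers the companion result \cite[Theorem 2]{HPS}, where the exponent of the iterated logarithm was $1+3p+\varepsilon$.

\begin{theorem}\label{thm:p}
Let $f:\Omega\to\C$ be a mapping of finite distortion for which \eqref{eq:exp} holds with some $p>0$, and let $A\subset\Omega$ be compact. Then
\[
\int_A\frac{|Df|^2\log^{p-1}(e+|Df|)}{[\log\log(10+|Df|)]^{1+\varepsilon}}<\infty\qquad\textrm{for every}\quad\varepsilon>0.
\]
\end{theorem}

Both statements were proved for radial maps in \cite[Theorem 3]{HPS}, and together they form \cite[Conjecture 5]{HPS}. Neither holds with $\varepsilon=0$, as a variant of the radial examples in \cite{AGRS,HPS} shows. On a small disk about the origin let
\[
f(z)=\frac{z}{|z|}\,s^{-p/2}e^{p/\sqrt s},\qquad s=\log\frac1{|z|}.
\]
Then $pK_f=2s/(1+s^{-1/2})\le 2s-\sqrt s$ and the area element is $2\pi e^{-2s}ds$, so \eqref{eq:exp} holds. Since $|Df|^2\asymp e^{2s}s^{-p}$, for $\varepsilon=0$ the integrals in the theorems diverge like $\int^\infty ds/(s\log s)$.

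Theorem \ref{thm:main} is deduced from one inequality for Jacobians, Lemma \ref{le:jac} below. With an unspecified constant, inequalities of this type go back to Iwaniec and Sbordone \cite{IS}. Related estimates were applied to exponentially integrable distortion in \cite{IKMS} and, by means of Lipschitz truncation, in \cite{FKZ}. We follow the general scheme of those papers, in which the unknown constants kept the critical exponent out of reach. The sharp constant was obtained recently by Agazzi et al.\ \cite{A+} in their solution of Iwaniec's conjecture on the Beurling transform. Their argument is short and elementary, and we give in full the part that we need. What is new here is the deduction of the borderline estimates. With the sharp constant the leading terms cancel exactly at $p=1$, and the next term of the expansion yields Theorem \ref{thm:main}.

In Section \ref{se:main} we prove Theorem \ref{thm:main}, taking Lemma \ref{le:jac} for granted. The lemma is proved in Section \ref{se:lemma}. Section \ref{se:p}, which is not needed for the main result, contains the proof of Theorem \ref{thm:p}.

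\section{Proof of Theorem \ref{thm:main}}\label{se:main}

For a compactly supported map $F\in W^{1,1}(\C)$ we write
\[
X=|\partial F|+|\dbar F|=|DF|,\qquad Y=|\partial F|-|\dbar F|,\qquad J=XY=J_F.
\]
Thus $|Y|\le X$. Unlabelled integrals are area integrals over $\C$, and $JX^{-\delta}$ is read as $0$ where $X=0$.

\begin{lemma}\label{le:jac}
If $0<\delta<1$ and $F\in W^{1,2-\delta}(\C)$ has compact support, then
\begin{equation}\label{eq:jac}
\Big|\int JX^{-\delta}\Big|\le\frac{\delta}{2-\delta}\int X^{2-\delta}.
\end{equation}
\end{lemma}

We apply this lemma, whose proof is given in Section \ref{se:lemma}, to a cut-off of $f$. Fix $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ near $A$, and put
\begin{equation}\label{eq:cut}
F=\eta f,\qquad S=\operatorname{supp}\eta,\qquad M=2\max_S|f||\nabla\eta|,\qquad K=K_f.
\end{equation}
Then $X=|Df|$ on $A$ and $X=0$ outside $S$. The next lemma is standard, compare \cite{IS,Gr}.

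\begin{lemma}\label{le:cut}
Suppose that \eqref{eq:exp} holds for some $p>0$, and let $F$ be given by \eqref{eq:cut}. Then
\begin{equation}\label{eq:dist}
X/K\le Y+M\qquad\textrm{a.e.\ on }S,
\end{equation}
the functions $J$ and $X^2/\log(e+X)$ are integrable, and $\int J=0$.
\end{lemma}

\begin{proof}
By the product rule, $X$ and $Y$ differ by at most $M/2$ from $\eta|Df|$ and $\eta|Df|/K$, respectively. This gives \eqref{eq:dist}. It also gives $|J|\le J_f+2M|Df|+M^2$ on $S$, so $J\in L^1$.

At each point either $pK\le2\log(e+|Df|)$ or $|Df|^2\le e^{pK}$. Hence
\[
\frac{|Df|^2}{\log(e+|Df|)}\le\frac2pJ_f+e^{pK}\in L^1(S).
\]
As $X\le|Df|+M$, it follows that $X^2/\log(e+X)\in L^1$. In particular \eqref{eq:jac} applies for every $\delta\in(0,1)$. Let $\delta\to0$ there. We have $|J|X^{-\delta}\le|J|+1$, and $\delta X^{2-\delta}\le X^2/\log X$ where $X>e$. By dominated convergence on $S$, the left side tends to $|\int J|$ and the right side to $0$.
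\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be as in \eqref{eq:cut} and let $0<\delta<1$. Constants denoted by $C$ do not depend on $\delta$. Since $\int J=0$ and $2/(2-\delta)\le1+\delta$, Lemma \ref{le:jac} gives
\[
\int 2J\,\frac{1-X^{-\delta}}{\delta}\le(1+\delta)\int X^{2-\delta}<\infty.
\]
Let $E=\{X>e^4\}$. On $S\setminus E$ both integrands are bounded uniformly in $\delta$, because the first is at most $2\max(X,X^2)|\log X|$ in modulus. Therefore
\begin{equation}\label{eq:upper}
\int_E 2J\,\frac{1-X^{-\delta}}{\delta}\le(1+\delta)\int_E X^{2-\delta}+C.
\end{equation}

We next bound the integrand on the left from below. Let $G$ be the part of $E$ where $K\le\log X$. Almost everywhere on $E$,
\begin{equation}\label{eq:point}
(1+\chi_G)X^2\le\frac{2\log X}{K}X^2+e^K\le2J\log X+R,
\end{equation}
where $R=e^K+2MX\log X\in L^1(E)$. Indeed, the first inequality is clear where $K\le2\log X$, and elsewhere $X^2\le e^K$. The second is \eqref{eq:dist}. Multiply \eqref{eq:point} by
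\[
\theta=\frac{1-X^{-\delta}}{\delta\log X},\qquad\textrm{which satisfies}\qquad X^{-\delta}\Big(1+\frac\delta2\log X\Big)\le\theta\le1
\]
because $e^y-1\ge y+y^2/2$ and $1-e^{-y}\le y$ for $y>0$. We obtain
\begin{equation}\label{eq:lower}
\Big(1+\chi_G+\frac\delta2\log X\Big)X^{2-\delta}\le2J\,\frac{1-X^{-\delta}}{\delta}+R\qquad\textrm{a.e.\ on }E.
\end{equation}
Integrate \eqref{eq:lower}, use \eqref{eq:upper}, and subtract the finite quantity $(1+\delta)\int_EX^{2-\delta}$ from both sides. Since $\log X>4$ on $E$, this leaves
\begin{equation}\label{eq:key}
\int_E\Big(\chi_G+\frac\delta4\log X\Big)X^{2-\delta}\le C\qquad\textrm{for all}\quad0<\delta<1.
\end{equation}

Letting $\delta\to0$ in \eqref{eq:key} gives $\int_GX^2\le C$. Now split $E$ into the sets
\begin{equation}\label{eq:Ej}
E_j=\{2^j<\log X\le2^{j+1}\},\qquad j\ge2.
\end{equation}
The choice $\delta=2^{-j}$ in \eqref{eq:key} gives $\int_{E_j}X^2\le4e^2C$. On $E_j\setminus G$ we have $K>2^j$, and so
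\[
\int_A\frac{|Df|^2}{\log^{1+\varepsilon}(e+K)}\le e^8|A|+C+\sum_{j\ge2}\frac{4e^2C}{(j\log2)^{1+\varepsilon}}<\infty.\qedhere
\]
\end{proof}

\noindent\textbf{Remark.} The proof shows that $|Df|^2$ is integrable with no weight at all on the part of $A$ where $K_f\le\log|Df|$. Its last step also gives $\omega(K_f)|Df|^2\in L^1_{loc}$ for every decreasing $\omega:[1,\infty)\to[0,\infty)$ with $\sum_j\omega(2^j)<\infty$.

\section{Lipschitz approximation and proof of Lemma \ref{le:jac}}\label{se:lemma}

The results of this section are not new. Lemma \ref{le:lip}, Proposition \ref{pr:L} and their proofs are those of \cite{A+}, adapted from the torus to compactly supported maps of the plane. The integrand $L_t$ below is due to Burkholder and \v{S}ver\'ak, and the passage from it to Lemma \ref{le:jac} follows \cite{BM}.

\begin{lemma}\label{le:lip}
Let $u\in C_0^\infty(\C)$ be real-valued and let $t>0$. There is a real-valued $t$-Lipschitz function $w\in W^{1,2}(\C)$ such that

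\smallskip

{\rm (i)} at almost every point either $\nabla w=\nabla u$ or $|\nabla w|=t$;

\smallskip

{\rm (ii)} $\int\nabla w\cdot(\nabla u-\nabla w)\ge0$.
\end{lemma}

\begin{proof}
The real $t$-Lipschitz functions in $L^2(\C)$ form a non-empty closed convex set $\mathcal K$. Let $w$ be the point of $\mathcal K$ nearest to $u$.

(i) We have $\nabla w=\nabla u$ a.e.\ on $\{w=u\}$. By Rademacher's theorem it is enough to rule out a point $z_0$ at which $w$ is differentiable, $|\nabla w(z_0)|<t$ and $w(z_0)\ne u(z_0)$. By symmetry assume that $w(z_0)<u(z_0)$. If $B$ is a closed disk about $z_0$ of sufficiently small radius $r$, then $w>w(z_0)-tr$ on $\partial B$ and $u>w(z_0)$ on $B$. Hence for small $\kappa>0$ the cone
\[
c(z)=w(z_0)+\kappa-t|z-z_0|
\]
satisfies $c<w$ on $\partial B$ and $c<u$ on $B$. Replacing $w$ by $\max(w,c)$ in $B$ produces another element of $\mathcal K$. It differs from $w$ on a non-empty open set, and there $w<c<u$. It is thus strictly nearer to $u$, a contradiction.

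(ii) The nearest point satisfies $\int(u-w)(g-w)\le0$ for all $g\in\mathcal K$. Take $g=w(\cdot+h)$ and $g=w(\cdot-h)$, and add. In terms of $\Delta_hw=w(\cdot+h)-w$, the result is $\int\Delta_h(u-w)\,\Delta_hw\ge0$, that is,
\[
\int(\Delta_hw)^2\le\int\Delta_hu\,\Delta_hw.
\]
Divide by $|h|^2$ and let $h\to0$ along each coordinate axis, using Fatou's lemma on the left and dominated convergence on the right. Adding the two limits gives $\int|\nabla w|^2\le\int\nabla u\cdot\nabla w<\infty$.
\end{proof}

With $X,Y,J$ as in Section \ref{se:main} and $t>0$, define
\[
L_t=J-(X-t)_+(Y-t)=
\begin{cases}
J&\textrm{if }X\le t,\\
t(X+Y-t)&\textrm{if }X>t.
\end{cases}
\]
This is a continuous function of $DF$, and
\begin{equation}\label{eq:growth}
|L_t|\le2X\min(X,t).
\end{equation}

\begin{proposition}\label{pr:L}
If $F\in W^{1,1}(\C)$ has compact support, then $\int L_t\ge0$ for every $t>0$.
\end{proposition}

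\begin{proof}
By \eqref{eq:growth} the integral is continuous under $W^{1,1}$-convergence, so we may assume that $F=u+iv\in C_0^\infty(\C)$. Take $w$ from Lemma \ref{le:lip} and put
\[
Q=\nabla w\cdot(\nabla u-\nabla w)+(w_xv_y-w_yv_x).
\]
Integration by parts shows that the second term has integral zero, so $\int Q\ge0$. It remains to check that $Q\le L_t$ in the two cases of Lemma \ref{le:lip}(i).

Suppose that $\nabla w=\nabla u$. Then $Q=J$. Since $|Y|$ is the smaller singular value of $DF$, we have $Y\le|\nabla u|\le t$, and therefore $J\le L_t$.

Suppose that $|\nabla w|=t$. The vector $q=(u_x+v_y,\,u_y-v_x)$ has length $2|\partial F|=X+Y$, so
\[
Q=\nabla w\cdot q-t^2\le t(X+Y-t)=J-(X-t)(Y-t).
\]
If $X>t$, the right side equals $L_t$. If $X\le t$, then also $Y\le t$, and the right side is at most $J=L_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:jac}]
At every point where $X>0$,
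\begin{align*}
\int_0^\infty L_t\,\frac{dt}{t^{1+\delta}}
&=\frac{(X+Y)X^{1-\delta}}{1-\delta}-\frac{X^{2-\delta}}{2-\delta}+\frac{JX^{-\delta}}{\delta}\\
&=\frac1{1-\delta}\Big(\frac{JX^{-\delta}}{\delta}+\frac{X^{2-\delta}}{2-\delta}\Big).
\end{align*}
Integrate over $\C$. Fubini's theorem applies by \eqref{eq:growth}, as $X\in L^{2-\delta}$, and the result is non-negative by Proposition \ref{pr:L}. Thus $-\int JX^{-\delta}\le\frac{\delta}{2-\delta}\int X^{2-\delta}$. Replacing $F$ by $\overline F$ preserves $X$ and changes the sign of $J$, which gives the other half of \eqref{eq:jac}.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Proof of Theorem \ref{thm:p}}\label{se:p}

For general $p$ we read Proposition \ref{pr:L} as a differential inequality in $t$.

\begin{proof}[Proof of Theorem \ref{thm:p}]
Let $F$ be as in \eqref{eq:cut} and put $a(t)=\int(X-t)_+$, a continuous function of $t$. Since $\int J=0$, Proposition \ref{pr:L} says that $\int(X-t)_+(Y-t)\le0$. By \eqref{eq:dist},
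\begin{equation}\label{eq:level}
\int_{\{X>t\}}\frac{(X-t)X}{K}\le(t+M)\,a(t).
\end{equation}
From now on $t=e^s$ with $s\ge1$, and constants $C$ do not depend on $s$. Define
\[
N(s)=\int_{\{X>t\}}\frac{(X-t)^2}{2\log X},\qquad
H(s)=\int_t^\infty\frac{a(\tau)}{\log\tau}\,d\tau=\int_{\{X>t\}}\int_t^X\frac{X-\tau}{\log\tau}\,d\tau.
\]
In the inner integral substitute $\tau=t+r(X-t)$, $0<r<1$. Then $\tau\ge\max(t,rX)$, so $1\le\log X/\log\tau\le1+s^{-1}\log(1/r)$. It follows that
\begin{equation}\label{eq:NH}
N(s)\le H(s)\le(1+2/s)N(s).
\end{equation}
In particular $H$ is finite by Lemma \ref{le:cut}, and $-sH'(s)=t\,a(t)$.

At a point where $X>t$, either $pK\le2(1+s^{-1/2})\log X$ or $X^2\le e^{pK-2\sqrt s}$. We use \eqref{eq:level} on the first set and \eqref{eq:exp} on the second, and get
\[
pN(s)\le(1+s^{-1/2})(t+M)\,a(t)+Ce^{-2\sqrt s}.
\]
For large $s$ we have $(1+2/s)(1+s^{-1/2})(1+Me^{-s})\le1+2s^{-1/2}$. For such $s$, by \eqref{eq:NH},
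\[
pH(s)+(s+2\sqrt s)H'(s)\le Ce^{-2\sqrt s},
\]
and consequently
\[
\frac{d}{ds}\Big((\sqrt s+2)^{2p}H(s)\Big)\le C(\sqrt s+2)^{2p}e^{-2\sqrt s}.
\]
The right side is integrable on $[1,\infty)$. Hence $N(s)\le H(s)\le Cs^{-p}$ for all $s\ge1$.

Let $E_j$ be as in \eqref{eq:Ej} and take $s=2^{j-1}$. On $E_j$ we have $X-t\ge X/2$ and $\log(e+X)\asymp\log X\asymp s$, so
\[
\int_{E_j}X^2\log^{p-1}(e+X)\le Cs^pN(s)\le C\qquad\textrm{for all}\quad j\ge2.
\]
Moreover $\log\log(10+X)\asymp j$ on $E_j$, and the integrand in the theorem is bounded where $|Df|\le e^4$. The claim follows from $\sum_jj^{-1-\varepsilon}<\infty$.
\end{proof}

\end{document}
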